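\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\circk}{\mathring{K}}
\newcommand{\vp}{\varepsilon}
\newcommand{\n}{\noindent}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\begin{center}
{\bf FIRST INTEGRALS OF LEVI FOLIATIONS AND GLOBAL REGULARITY OF THE
$\pmb{\bar\partial}$-NEUMANN PROBLEM}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\n Abstract: \ Straube and Sucheston ([\ref{S-S2}]) constructed vector fields
commuting approximately with $\bar\partial$ on certain domains in
$\mathbb{C}^2$ whose infinite type boundary points form a Levi flat patch with
closed leaves. We give a simpler proof of their theorem, in which a closed form
defining the Levi foliation is obtained as a finite sum of forms
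$\phi(u)\,du$, with $u$ a first integral and $\phi$ a bump function. The proof
needs no assumption on holonomy, and it allows the assumption at hyperbolic
points to be weakened.
\bigskip

\centerline{1. INTRODUCTION}
\medskip

In [\ref{S-S2}], Straube and Sucheston verified the vector field condition of
Boas and Straube ([\ref{B-S}]), and with it global regularity of the
$\bar\partial$-Neumann problem, for a class of domains in $\mathbb{C}^2$ whose
set $K$ of infinite type points is a smoothly bounded Levi flat piece of the
boundary. They solve a differential equation along the leaves of the Levi
foliation, by a different method in each of three regions. Near leaves that end
at a hyperbolic complex tangency of the boundary of $K$, they propagate data
from transversals. Near elliptic tangencies, they use the analytic discs of
Kenig and Webster ([\ref{K-W}]). On what remains, they show that Haefliger's
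leaf space ([\ref{H}]) is Hausdorff and appeal to the classification of one
dimensional manifolds. The solutions are then patched, and their derivatives
are bounded up to the boundary of $K$. Forstneri\v c and Laurent-Thi\'ebaut
([\ref{F-L}]) later obtained a related result, also by way of the leaf space,
for patches that extend to a larger Levi flat hypersurface; no such extension
is given in [\ref{S-S2}]. Both results are surveyed in [\ref{S}].

In this paper, we prove the theorem of [\ref{S-S2}] without a leaf space,
analytic discs, or estimates at the boundary of $K$. Let $\eta$ be a one form
defining the foliation. What is needed is a closed form $f\eta$ with $f>0$ on
$K$. Sums of closed forms are closed and $K$ is compact, so it is enough to
find, for one point $p$ at a time, a closed form $f\eta$ with $f\ge0$ and
$f(p)>0$. If $u$ is a first integral near the leaf through $p$, then
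$\phi(u)\,du$ is such a form, and the choices made for different points need
not match in any way. Section~2 explains how a closed form yields the vector
fields. Section~3 contains the statement (Theorem~\ref{thm1}) and its proof.
In section~4, which is not needed for Theorem~\ref{thm1}, we relax the
hypothesis at the hyperbolic points (Proposition~\ref{pro5}).
\bigskip

\centerline{2. CLOSED FORMS AND VECTOR FIELDS}
\medskip

Let $\Omega\subset\mathbb{C}^n$ be a smooth bounded pseudoconvex domain with
defining function $\rho$ and boundary $M$, and let $K\subset M$ be the compact
set of points of infinite type. The theorem of Boas and Straube ([\ref{B-S}])
reads as follows. Assume that, for some $C>0$ and all $\vp>0$, there is a smooth
$(1,0)$ vector field $X_\vp$ on a neighborhood $U_\vp\subset\mathbb{C}^n$ of
$K$ that satisfies, on $U_\vp$,
\begin{equation}\label{eq1}
|\arg X_\vp\rho|<\vp,\quad C^{-1}<|X_\vp\rho|<C,\quad
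|\partial\rho([X_\vp,\partial/\partial\bar z_k])|<\vp\quad(1\le k\le n).
\end{equation}
Then the $\bar\partial$-Neumann operators $N_q$, $1\le q\le n$, are continuous
on the Sobolev spaces $W^s_{0,q}(\Omega)$ for all $s\ge0$. As in
[\ref{S-S2}], we use this theorem only to pass from the vector fields to
regularity.

Denote by $\eta$ the real one form $i(\partial\rho-\bar\partial\rho)$,
restricted to $M$. Its kernel $H$ is the complex tangent bundle. Fields
satisfying (\ref{eq1}) exist as soon as there is a real $h\in C^\infty(M)$ with
\begin{equation}\label{eq2}
d(e^h\eta)=0\quad\text{at the points of }K.
\end{equation}
This is known ([\ref{S-S2}], [\ref{S-S1}]; compare [\ref{F-L}],
Proposition~3.1), and we include the short computation.

Extend $h$ to $\mathbb{C}^n$ and put $\sigma=e^h\rho$. Subscripts will denote
derivatives. The restriction of $-2i\partial\bar\partial\sigma$ to $M$ is
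$d(e^h\eta)$. So at $p\in K$, the Hermitian form
$\sum\sigma_{j\bar k}v_j\bar w_k$ is real for $v,w\in T_pM$. If $v\in H_p$, this
applies to both $v$ and $iv$, and $T_pM$ spans $\mathbb{C}^n$ over
$\mathbb{C}$; hence $v$ is in the kernel of the form. It follows that
$\sigma_{j\bar k}=\mu\sigma_j\sigma_{\bar k}$ on $K$, where
$\mu=\sum\sigma_{j\bar j}/\sum|\sigma_j|^2$. The complex Hessian of
$\tilde\rho=\sigma-\mu\sigma^2/2$ therefore vanishes on $K$. Choose any smooth
field $X=\sum X_j\,\partial/\partial z_j$ near $M$ with $X\tilde\rho=1$.
Differentiating this identity gives
$$\partial\tilde\rho([X,\partial/\partial\bar z_k])
=-\sum_j (X_j)_{\bar k}\,\tilde\rho_j=\sum_jX_j\tilde\rho_{j\bar k}=0
\quad\text{on }K.$$
Since $\partial\tilde\rho=e^h\partial\rho$ on $M$, we have $X\rho=e^{-h}$ and
$\partial\rho([X,\partial/\partial\bar z_k])=0$ on $K$. By continuity,
$X_\vp=X$ satisfies (\ref{eq1}) on a small enough $U_\vp$, with
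$C=2\max_M e^{|h|}$.
\bigskip

\centerline{3. LEVI FLAT PATCHES IN $\mathbb{C}^2$}
\medskip

From now on $n=2$, and $K$ is the closure of an open set $\circk\subset M$ with
smooth boundary $\Gamma$. The form $\eta\wedge d\eta$ is the Levi form times a
nonvanishing three form. Thus it does not change sign, and it vanishes on $K$.
So $H$ integrates to a foliation $\mathcal{F}$ of $\circk$, the Levi foliation.
Conversely, an open subset of $M$ on which $\eta\wedge d\eta=0$ is foliated by
complex curves, and hence is contained in $\circk$.

A complex tangency is a point $p\in\Gamma$ with $T_p\Gamma=H_p$. It is generic
([\ref{B}]) if, in suitable holomorphic coordinates centered at $p$, the
surface $\Gamma$ is given by
\begin{equation}\label{eq3}
w=\beta(z)+R(z),\qquad \beta(z)=|z|^2+\lambda\,\mathrm{Re}\,z^2,\qquad
R=O(|z|^3),
\end{equation}
with $0\le\lambda<1$ (elliptic point) or $\lambda>1$ (hyperbolic point). Two
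local leaves come together at a hyperbolic point, as Lemma~\ref{lem3} will make
explicit.

\begin{thm}\label{thm1}
Let $\Omega\subset\mathbb{C}^2$ be a smooth bounded pseudoconvex domain for
which $K$ is smoothly bounded in $M$ and all complex tangencies of $\Gamma$ are
generic. Assume that
\begin{itemize}
\item[(a)] all leaves of $\mathcal{F}$ are closed in $\circk$;
\item[(b)] for each hyperbolic point $P$, the two leaves meeting at $P$ are
distinct, and $P$ is the only hyperbolic point in their closures.
\end{itemize}
Then (\ref{eq2}) has a solution $h\in C^\infty(M)$. Hence there are vector
fields satisfying (\ref{eq1}), and $N_q$ is continuous on
$W^s_{0,q}(\Omega)$ for $q=1,2$ and $s\ge0$.
\end{thm}

\begin{rem}
This contains Theorem~1 of [\ref{S-S2}], where the distinctness in (b) is a
standing assumption, and where the leaves are also required to have trivial
infinitesimal holonomy. The latter follows from (a), by Lemma~\ref{lem2}.
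Equation (\ref{eq2}) is equivalent to the leafwise equation solved in
[\ref{S-S2}] (see Proposition~2 there), so the exact solution found in that
paper is recovered as well.
\end{rem}

\begin{rem}
Several ingredients of the proof are borrowed. Lemma~\ref{lem2} is classical
([\ref{H}], [\ref{C-N}]), and Lemma~\ref{lem4} adapts the argument for Reeb's
local stability theorem ([\ref{C-N}], chapter~IV). Morse coordinates and
complex tangential flows are used at hyperbolic points in [\ref{S-S2}], and
cutoff functions constant on leaves occur there and in [\ref{B-F}]. The normal
form (\ref{eq4}) and the monotonicity of holonomy in the proof of
Lemma~\ref{lem3} come from the theory of confoliations ([\ref{E-T}]). Summing
nonnegative closed forms is a familiar device for taut foliations ([\ref{C}],
chapter~4).
\end{rem}
\medskip

By section~2, we only have to solve (\ref{eq2}). By a {\em first integral\/} we
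mean a smooth real function $u$ on an open set $U\subset M$ such that $du$ is a
nonzero multiple of $\eta$ at each point of $K\cap U$. Note that $u$ is smooth
across $\Gamma$ by definition. We will find first integrals near a point, then
near the closure of a leaf, and finally add up the resulting closed forms.
We begin by recording what (a) implies.

\begin{lem}\label{lem2}
Every leaf meets every compact transversal arc in $\circk$ in a finite set, and
every leaf has trivial holonomy.
\end{lem}

\begin{proof}
Prolong the arc to an open transversal $I$. If a leaf $L$ meets $I$, then
$L\cap I$ is countable and closed in $I$, so it has an isolated point by Baire's
theorem. Holonomy along paths in $L$ carries this point to every other point of
$L\cap I$. So $L\cap I$ is closed and discrete, which gives the first claim.

Let $g$ be the holonomy of a loop in a leaf, acting on a transversal with
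parameter $s$, with $g(0)=0$. It is increasing, because $\eta$ orients the
transversals. If $g(s)\ne s$ for a small $s$, then $g$ or $g^{-1}$ moves $s$
toward $0$. Iterating this map produces infinitely many points of one leaf
between $0$ and $s$, contrary to the first claim.
\end{proof}

\begin{lem}\label{lem3}
Each $p\in K$ is the center of coordinates $(x,y,t)$ on $M$ such that $t$ is a
first integral and $K$ is locally
\begin{itemize}
\item[(i)] the whole coordinate patch, if $p\in\circk$;
\item[(ii)] $\{y\ge0\}$, if $p\in\Gamma$ is not a complex tangency;
\item[(iii)] $\{t\ge y^2+x^2\}$, if $p$ is elliptic;
\item[(iv)] $\{t\ge y^2-x^2\}$, if $p$ is hyperbolic.
\end{itemize}
\end{lem}

\begin{proof}
Take a nonvanishing section $Y$ of $H$ near $p$, and a surface $S\subset M$
through $p$ transverse to $Y$. Choose coordinates $(x,t)$ on $S$ such that
$\partial/\partial x$ spans the line field $H\cap TS$. Extend them to be constant
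on the orbits of $Y$, and let $y$ be the flow time from $S$. Then, with $f\ne0$,
\begin{equation}\label{eq4}
\eta=f(dt+a\,dx),\qquad a(x,0,t)=0,\qquad
\eta\wedge d\eta=f^2a_y\,dt\wedge dy\wedge dx.
\end{equation}
So $a_y$ does not change sign, and $a_y=0$ on $K$. In particular, $a=0$ on each
$y$-segment in $K$ that starts on $S$. If such segments fill $K$ near $p$,
then $t$ is a first integral. This settles (i), with any $Y$ and $S$, and (ii),
with $S=\Gamma$ and $Y$ pointing into $K$.

Now let $p$ be a complex tangency, and use the coordinates (\ref{eq3}). Since
$H_p=\{w=0\}$, we have
$\rho=\mathrm{Re}(bw)+\rho_2(z)+O(|z||w|+|w|^2+|z|^3)$ with $b\ne0$. The
quadratic form $\rho_2$ is harmonic, because the Levi form vanishes at $p$.
Restriction to $\Gamma$ gives $(\mathrm{Re}\,b)\beta+\rho_2=0$, and $\beta$ is
not harmonic, so $\mathrm{Re}\,b=0$ and $\rho_2=0$. Thus
$T_pM=\{\mathrm{Im}\,w=0\}$, and $K=\{r\le0\}$ near $p$ in $M$, where
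$r=\pm\mathrm{Re}(w-\beta-R)$. Moreover, $\rho_z=O(|w|+|z|^2)$. A curve
$\gamma(\tau)$ tangent to $H$ with $\gamma(0)=p$ has $w=O(\tau^2)$ and
$\rho_z\dot z+\rho_w\dot w=0$, hence $w=O(\tau^3)$. Consequently
\begin{equation}\label{eq5}
r(\gamma(\tau))=Q(\dot\gamma(0))\,\tau^2+O(\tau^3),\qquad Q=\mp\beta.
\end{equation}

Choose $Y$ with $Q(Y(p))\ne0$, and with $Q(Y(p))>0$ unless $Q$ is negative
definite. By (\ref{eq5}), $Y^2r(p)=2Q(Y(p))$, so we may take $S=\{Yr=0\}$. The
function $a$ in (\ref{eq4}) and its gradient vanish at $p$. Therefore
$t=O(\tau^3)$ on the curves $\gamma$, and (\ref{eq5}) says that $Q$ is the
leading term of $r(x,y,0)$.

Suppose first that $Q(Y(p))>0$. Then $r$ is convex in $y$ near $p$, with its
minimum at $y=0$. So each point of $K$ near $p$ is joined to $S$ by a
$y$-segment in $K$, and $t$ is a first integral. After replacing $t$ by $-t$ if
necessary, $K=\{t\ge\psi(x,y)\}$, where the leading term of $\psi$ is a
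positive multiple of $Q$. The Morse lemma, applied in the variables $(x,y)$
alone, gives (iii) or (iv).

It remains to exclude that $Q$ is negative definite. In that case a small
square $D=\{|x|,|y|\le\delta,\ t=0\}$ lies in $K$, and $bD\subset\circk$. So
$a=0$ on $D$, and $bD$ is a loop in a leaf. We may assume that $a_y\ge0$
(otherwise replace $y$ by $-y$), so that $ya\ge0$. Traverse $bD$
counterclockwise, and lift it to the nearby leaves, keeping $x$ and $y$. Along
each lift, $y\,dx\le0$, and hence $dt=-a\,dx\ge0$. But the lifts are closed, by
Lemma~\ref{lem2}. So $t$ is constant on them, and $a(x,\pm\delta,t)=0$ for
$|x|\le\delta$ and small $|t|$. As $a$ is monotone in $y$, it vanishes in a full
neighborhood of $p$. Then $\eta\wedge d\eta=0$ near $p$, which contradicts
$p\in\Gamma$.
\end{proof}

A {\em box\/} at $p$ is a set $B=\{|x|,|y|<2\delta,\ |t|<\kappa\}$, with
$\kappa<\delta^2$, that is relatively compact in such a coordinate patch. Its
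{\em plaques\/} of level $c$ are the components of $\circk\cap B\cap\{t=c\}$;
each lies in a leaf. In cases (i) and (ii), there is one plaque of each level.
In case (iv), there are two of level $0$, and they determine the two leaves
meeting at $p$. For a leaf $L$ with closure $\bar L$ in $K$, we claim:
\begin{itemize}
\item[$(*)$] If $p\in\bar L$, then $p$ is not elliptic, and for small $\kappa$,
the set $L\cap B$ is a union of plaques of level $0$.
\end{itemize}
Indeed, in case (iii) each plaque is a disc that is relatively compact in $B$.
It is therefore a whole leaf, and its closure misses $p$. In cases (i) and (ii),
every plaque meets the segment $\{(0,\delta,t):|t|\le\kappa\}$, and in case
(iv), one of the segments $\{(\pm\delta,0,t):|t|\le\kappa\}$. These are compact
transversals in $\circk$. By Lemma~\ref{lem2}, $L$ contains only finitely many
plaques, and decreasing $\kappa$ removes those of nonzero level.

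\begin{lem}\label{lem4}
For each $p\in K$, there are a compact set $\Lambda\subset K$ containing $p$ and
a first integral $u$ on a neighborhood $U$ of $\Lambda$ whose zero set in
$K\cap U$ is $\Lambda$.
\end{lem}

\begin{proof}
If $p$ is elliptic, take $\Lambda=\{p\}$ and $u=t$. Otherwise $p\in\bar L$ for
some leaf $L$. If $\bar L$ contains no hyperbolic point, put $\Lambda=\bar L$.
If it contains a hyperbolic point $P$, put $\Lambda=\bar L\cup\bar L'$, where
$L'$ is the other leaf at $P$; by (b), $\Lambda$ contains no further hyperbolic
point. By $(*)$, each $m\in\Lambda$ has a box $B_m$ in which
$\Lambda=K\cap\{t=0\}$. For $m\ne P$, this box is of type (i) or (ii), so it
does not contain $P$.

A germ of a first integral at a point of a plaque has the form $g\circ t$, and
this formula continues it along the plaque. In this way it continues along every
path in its leaf, and the result is single valued because the holonomy is
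trivial. If $\Lambda$ has no hyperbolic point, continue over $L$ any germ that
vanishes on $L$. In the other case, continue the coordinate $t$ of $B_P$ from
the two plaques of level $0$ over $L$ and $L'$, respectively. There is no
conflict, since $L\ne L'$. We now have a germ at each point of
$\Lambda\cap\circk$. The germs in $B_m$ are all represented by one first
integral $u_m$ on $B_m$, which vanishes exactly where $t=0$. For $m=P$ this is
$t$. For $m\ne P$ there is a single plaque of level $0$, and $u_m=g_m\circ t$
(after $\kappa$ is decreased).

Any two of these functions agree on $K$ near each point $m\in\Lambda$ where both
are defined. This holds by construction if $m\in\circk$, and only one function
is defined at $P$. Any other $m$ is of type (ii). In a small box at $m$, both
functions depend only on $t$ on $K$, and they agree near a point of the plaque
of level $0$. So they agree on $K$ for small $|t|$.

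Choose finitely many $\chi_m\in C_0^\infty(B_m)$ with sum $1$ near $\Lambda$,
and put $u=\sum\chi_mu_m$. Near each point of $\Lambda$, the function $u$ agrees
on $K$ with one of the $u_m$. So do their differentials, since $K$ is the
closure of $\circk$. Thus $u$ has the required properties on a neighborhood $U$
of $\Lambda$.
\end{proof}

We can now finish the proof of Theorem~\ref{thm1}. Given $p\in K$, take
$\Lambda$, $U$ and $u$ from Lemma~\ref{lem4}, and write $du=f\eta$ on $K\cap U$.
Let $V\subset U$ be a compact neighborhood of $\Lambda$ in $M$. Then
$|u|>\delta$ on $K\cap bV$, for some $\delta>0$. Choose
$\phi\in C_0^\infty(-\delta,\delta)$ with $\phi\ge0$ and $\phi(0)>0$, and set
$$f_p=\phi(u)\,|f|\quad\text{on }K\cap V,\qquad
f_p=0\quad\text{on }K\setminus V.$$
Since $f\neq0$ and $f_p$ vanishes near $K\cap bV$, the function $f_p$ is smooth
on $K$, that is, locally the restriction of a smooth function on $M$. It is
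nonnegative, and $f_p(p)>0$. The form $f_p\eta$ is closed on $\circk$, because
locally it equals $0$ or $\pm\phi(u)\,du$. By compactness, some finite sum
$f_{p_1}+\cdots+f_{p_k}$ is positive on all of $K$. Let $h\in C^\infty(M)$ be an
extension of its logarithm. Then $d(e^h\eta)=0$ on $\circk$, and by continuity
on $K$. This is (\ref{eq2}), and Theorem~\ref{thm1} is proved.
\bigskip

\centerline{4. MORE ON HYPERBOLIC POINTS}
\medskip

Assumption (b) was used only in Lemma~\ref{lem4}, to prevent two continuations
of a germ from disagreeing at a hyperbolic point. Remark~2 of [\ref{S-S2}]
anticipates that it can be replaced by compatibility conditions. Here is a
simple case in which these hold automatically. Form a graph $G$ whose vertices
are the leaves with a hyperbolic point in their closure, and whose edges are the
hyperbolic points. An edge joins the two leaves that meet at the point, and it
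is a loop if they coincide. The graph is finite, since the complex tangencies
form a compact discrete set. Assumption (b) says that each component of $G$ is
a single edge with two distinct ends.

\begin{pro}\label{pro5}
Theorem~\ref{thm1} remains true if (b) is replaced by the assumption that $G$
has no cycles other than loops. In particular, the two leaves meeting at a
hyperbolic point need not be distinct.
\end{pro}

\begin{proof}
In the proof of Lemma~\ref{lem4}, when $L$ is a vertex of $G$, let $\Lambda$ be
the union of the closures of the leaves in its component. Without its loops, the
component is a tree, and we continue a germ from $L$ along this tree. At an edge
$P$, the germs on the plaque reached first have the form $g\circ t$. We put
$u_P=g\circ t$, and use this function as the initial germ on the other plaque.

It remains to define $u_P$ when $P$ is a loop. The germs on the two plaques of
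level $0$, where $\pm x>0$, are then $g_\pm\circ t$. The germ
$g=g_+^{-1}\circ g_-$ is increasing, since continuation preserves the sign of
$du/\eta$. For small $s$, holonomy along a path joining the two plaques shows
that $(-\delta,0,s)$ and $(\delta,0,g(s))$ are on the same leaf. If $s>0$, there
is only one plaque of level $s$, so $(\delta,0,s)$ is on this leaf as well. The
iteration in the proof of Lemma~\ref{lem2} now gives $g(s)=s$ for small
$s\ge0$. Hence $g_+-g_-$ vanishes for $t\ge0$, and so to infinite order at $0$.
Take a smooth function $\chi$ equal to $0$ on $(-\infty,-1]$ and to $1$ on
$[1,\infty)$, and set
$$u_P=g_-(t)+\bigl(g_+(t)-g_-(t)\bigr)\,\chi\bigl(x/\sqrt{|t|}\bigr),$$
the second term being $0$ for $t\ge0$. This function is smooth, because each
derivative of $\chi(x/\sqrt{|t|})$ is bounded by a power of $1/|t|$. On
$K\cap\{t<0\}$ we have $x^2\ge|t|$, so $u_P=g_\pm\circ t$ on
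$K\cap\{\pm x\ge0\}$. Thus $u_P$ is a first integral that represents the germs
on both plaques, and its zeros in $K$ are the points with $t=0$. Each hyperbolic
point lies only in its own box, and the rest of the proof is unchanged.
\end{proof}
\bigskip

\centerline{REFERENCES}

\begin{enumerate}
\item\label{B-F}
Eric Bedford and John Erik Fornaess:\ Domains with pseudoconvex neighborhood
systems, Invent.\ Math. {\bf 47} (1978), 1--27.

\item\label{B}
Errett Bishop:\ Differentiable manifolds in complex Euclidean space, Duke
Math.\ J. {\bf 32} (1965), 1--21.

\item\label{B-S}
Harold P.\ Boas and Emil J.\ Straube:\ De Rham cohomology of manifolds
containing the points of infinite type, and Sobolev estimates for the
$\bar\partial$-Neumann problem, J.\ Geom.\ Anal. {\bf 3} (1993), 225--235.

\item\label{C}
Danny Calegari:\ Foliations and the Geometry of 3-Manifolds, Oxford Univ.\
Press, 2007.

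\item\label{C-N}
C\'esar Camacho and Alcides Lins Neto:\ Geometric Theory of Foliations,
Birkh\"auser, 1985.

\item\label{E-T}
Yakov M.\ Eliashberg and William P.\ Thurston:\ Confoliations, University
Lecture Series, vol.~13, American Math.\ Society, 1998.

\item\label{F-L}
Franc Forstneri\v c and Christine Laurent-Thi\'ebaut:\ Stein compacts in
Levi-flat hypersurfaces, Trans.\ Amer.\ Math.\ Soc. {\bf 360} (2008), 307--329;
arXiv:math/0410386.

\item\label{H}
Andr\'e Haefliger:\ Vari\'et\'es feuillet\'ees, Ann.\ Scuola Norm.\ Sup.\ Pisa
{\bf 16} (1962), 367--397.

\item\label{K-W}
Carlos E.\ Kenig and Sidney M.\ Webster:\ The local hull of holomorphy of a
surface in the space of two complex variables, Invent.\ Math. {\bf 67} (1982),
1--21.

\item\label{S}
Emil J.\ Straube:\ Aspects of the $L^2$-Sobolev theory of the
$\bar\partial$-Neumann problem, Proceedings of the International Congress of
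Mathematicians (Madrid, 2006), vol.~II, European Math.\ Society, 2006;
arXiv:math/0601128.

\item\label{S-S1}
Emil J.\ Straube and Marcel K.\ Sucheston:\ Plurisubharmonic defining
functions, good vector fields, and exactness of a certain one form, Monatsh.\
Math. {\bf 136} (2002), 249--258; arXiv:math/0105050.

\item\label{S-S2}
Emil J.\ Straube and Marcel K.\ Sucheston:\ Levi foliations in pseudoconvex
boundaries and vector fields that commute approximately with $\bar\partial$,
Trans.\ Amer.\ Math.\ Soc. {\bf 355} (2003), 143--154; arXiv:math/0009136.
\end{enumerate}

\end{document}
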